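\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of the Quenched Functional Central Limit Theorem for Random Walks in Random Environments under $(T)_\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bouchet, Sabot and dos Santos on the quenched Brownian limit of weakly elliptic random walks in i.i.d.\ environments under Sznitman's condition $(T)_\gamma$. As in recent work of Scali, a second moment of the regeneration time suffices. The proof rests on the fact that the transverse distance between two walks in one environment is a martingale up to a small error, simply because each walk alone has the annealed law. A convexity inequality then takes the place of the joint regeneration times, the coupling and the Green function estimates used before.
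\end{abstract}

\section{Introduction}

The subject of this note is the passage from the annealed to the quenched central limit theorem for ballistic random walks in random environments (RWRE) in dimension $d\ge2$. After fixing the model and reviewing the existing proofs, we state the theorem and say which parts of our argument are new.

\subsection{Model}

An \emph{environment} $\omega=(\omega_x)_{x\in\Z^d}$ assigns to each site $x$ a probability vector $(\omega_{x,z})_{z\in\Z^d}$. Under $\PP$ these vectors are i.i.d. The \emph{quenched} law $P_{x,\omega}$ is that of the Markov chain $X$ which starts at $x$ and jumps from $y$ to $y+z$ with probability $\omega_{y,z}$. The \emph{annealed} law $\PP_x$ is the joint law of $(\omega,X)$. Expectations are written $\EE$, $E_{x,\omega}$ and $\EE_x$.

Fix $v_\star\in\R^d\setminus\{0\}$ and call $\ell(x):=x\cdot v_\star$ the \emph{level} of $x$. We always assume transience in this direction:
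\begin{equation}\label{e:trans}
\PP_0\big(\ell(X_n)\to\infty\big)=1 .
\end{equation}
Let $\tau_1<\tau_2<\cdots$ be the regeneration times of Sznitman and Zerner \cite{SzZe99}, whose construction is recalled in Section~\ref{ss:regen}. With $D:=\inf\{t:\ell(X_t)<\ell(X_0)\}$ one has $\PP_0(D=\infty)>0$, and we put $\hP:=\PP_0(\,\cdot\mid D=\infty)$.

\subsection{Motivation}

The annealed functional central limit theorem (FCLT) is easy once $\EE_0[\tau_1^2]<\infty$. The quenched one is harder, since one must show that two walks in the same environment seldom meet. It was proved under high moments of $\tau_1$ by Rassoul-Agha and Sepp\"al\"ainen \cite{RaSe09} and, for uniformly elliptic walks, by Berger and Zeitouni \cite{BeZe08}. Bouchet, Sabot and dos Santos \cite{BoSaSa14} showed that under $(T)_\gamma$ it is enough to have
\begin{equation}\label{e:log}
\EE_0\big[\tau_1^2(\ln\tau_1)^m\big]<\infty\quad\text{for some } m>1+1/\gamma ,
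\end{equation}
and Scali \cite{Sc25} later removed the logarithm.

The proofs in \cite{RaSe09,BoSaSa14,Sc25} go through the levels at which both walks regenerate. In \cite{RaSe09,BoSaSa14} one reduces to a lattice direction, constructs these levels and bounds their tails. The difference of the walks at these levels is a Markov chain, which is then coupled to a symmetric random walk. The conclusion comes from a Green function theorem and an exit time estimate, proved in Appendices A and C of \cite{RaSe09}. Our aim is to do without all of these steps.

\subsection{Main results}

The hypotheses are those of \cite{BoSaSa14}; the first two come from \cite{RaSe09} and the third from \cite{Sz01,Sz02}.
\begin{enumerate}
\item[] \textbf{Condition $(S)$.} For some $r_0<\infty$, almost surely $\omega_{0,z}=0$ whenever $|z|>r_0$.
\item[] \textbf{Condition $(R)$.} No line through the origin contains $\cJ:=\{z:\EE[\omega_{0,z}]>0\}$, and $\PP(\exists z:\omega_{0,0}+\omega_{0,z}=1)<1$.
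\item[] \textbf{Condition $(T)_\gamma$, $0<\gamma\le1$.} In addition to \eqref{e:trans}, $\EE_0[\exp(c\max_{t\le\tau_1}|X_t|^\gamma)]<\infty$ for some $c>0$.
\end{enumerate}
When $\EE_0[\tau_1^2]<\infty$, set
\[
v:=\frac{\hE[X_{\tau_1}]}{\hE[\tau_1]},\qquad
\Sigma:=\frac{\hE\big[(X_{\tau_1}-\tau_1v)(X_{\tau_1}-\tau_1v)^{\mathsf T}\big]}{\hE[\tau_1]},\qquad
B^{(n)}_t:=\frac{X_{[nt]}-[nt]v}{\sqrt n}.
\]

\begin{theo}[Quenched FCLT]\label{t:main}
Let $d\ge2$. Assume $(S)$, $(R)$, $(T)_\gamma$ for some $\gamma\in(0,1]$, and $\EE_0[\tau_1^2]<\infty$. For $\PP$-almost every $\omega$, the law of $B^{(n)}$ under $P_{0,\omega}$ converges to that of a Brownian motion with covariance matrix $\Sigma$. Moreover, $\theta\cdot\Sigma\theta>0$ unless $\theta\cdot z$ is the same for all $z\in\cJ$.
\end{theo}

Since \eqref{e:log} implies $\EE_0[\tau_1^2]<\infty$, this contains Theorem~1.1 of \cite{BoSaSa14}. In view of \cite{Sc25}, we claim novelty only for the proof.

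\begin{rmk}
The last assertion makes precise the non-degeneracy stated in \cite{BoSaSa14}. The matrix $\Sigma$ is never zero, and it is positive definite unless $\cJ$ lies in an affine hyperplane. This exception cannot be avoided: $(R)$ allows $\cJ=\{e_1,e_2\}$, and then $X_n\cdot(e_1+e_2)=n$.
\end{rmk}

Bounding the variance of quenched expectations is the method of Bolthausen and Sznitman \cite{BoSz02}. We reduce this variance to meetings of two walks by revealing the environment site by site and cutting a piece out of the path, as in \cite{BeZe08,RaSe09,BoSaSa14}. The idea of making the duration of a regeneration block independent of the meeting event appears in \cite{Sc25,DeSc25}, and we use it in a form that needs only one-walk regenerations. The simplification comes from two points.
\begin{itemize}
\item The transverse distance between the walks is close to a martingale, whatever their interaction. The time it spends near zero is therefore controlled by the growth of a convex function, as in Tanaka's classical formula.
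\item For this control it suffices that the walks separate with polynomial probability, \emph{with any exponent}. We obtain this by confining them to disjoint deterministic regions, where they are exactly independent.
\end{itemize}
Apart from textbook probability, the proof quotes only the i.i.d.\ structure of regeneration blocks and the annealed FCLT. Condition $(T)_\gamma$ is used only through the polynomial moments of $\max_{t\le\tau_1}|X_t|$.

\subsection{Outline}

Section~\ref{s:dir} discusses an example and is not needed later. Section~\ref{s:main} derives theorem~\ref{t:main} from two auxiliary theorems. One bounds the variance by the number of levels at which two walks are close, and is proved in Section~\ref{s:var}. The other bounds that number, and is proved in Section~\ref{s:enc}. Constants $c,C>0$ may change from line to line. They may depend on $\PP$, $v_\star$ and on the parameters $\pi,\varepsilon,p$ introduced below, but on nothing else.

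\section{An illustration: Dirichlet environments}\label{s:dir}

Let the steps be $e_1,\dots,e_{2d}$, where $e_{i+d}=-e_i$, and let $\omega_0$ have the Dirichlet law with positive parameters $\alpha_1,\dots,\alpha_{2d}$. Then $(S)$ and $(R)$ hold. As explained in \cite[Section~2]{BoSaSa14}, the results of \cite{To09,Sz01,BoRaSa14} give the other hypotheses when
\[
\sum_{i\le d}|\alpha_i-\alpha_{i+d}|>1\qquad\text{and}\qquad
2\sum_{i\le 2d}\alpha_i-\max_{i\le d}(\alpha_i+\alpha_{i+d})>2 .
\]
We thus recover the quenched FCLT obtained there.

The example shows how little ellipticity is involved. Say $\ell(e_1)>0$. Two walks can start together in direction $e_1$, split by steps $e_2$ and $-e_2$, move a fixed distance apart, and resume in direction $e_1$. All we shall need is that this has positive annealed probability. Lemma~\ref{l:fork} constructs such a pair of paths under $(R)$ alone.

\section{Proof of theorem~\ref{t:main}}\label{s:main}

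The hypotheses of theorem~\ref{t:main} are in force from now on. Let $W^{(n)}$ be the linear interpolation of $k/n\mapsto B^{(n)}_{k/n}$. The annealed FCLT states that, under $(S)$, \eqref{e:trans} and $\EE_0[\tau_1^2]<\infty$, the law of $W^{(n)}$ under $\PP_0$ converges to that of a Brownian motion with covariance $\Sigma$. This is \cite[Theorem~4.1]{Sz00}, whose proof uses only the i.i.d.\ regeneration blocks and their second moments; see \cite[Section~2]{RaSe09}.

Enlarge $\PP_0$ to carry a second walk $\tilde X$, so that given $\omega$ the two walks are independent with law $P_{0,\omega}$. A tilde marks quantities attached to $\tilde X$. For $s\in\R$ and a linear form $\pi$ on $\R^d$, define
\[
T_s:=\inf\{t\ge0:\ell(X_t)>s\},\qquad Y_s:=\pi(X_{T_s})-\pi(\tilde X_{\tilde T_s}),
\]
and count close encounters by
\[
Q(n,r):=\sum_{k=0}^n\PP_0(|Y_k|\le r).
\]
The integer $r_1:=\lceil r_0|v_\star|\rceil$ bounds the change of level in one step.

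\begin{theo}\label{t:var}
Let $F:C([0,1],\R^d)\to[-1,1]$ be $1$-Lipschitz for the supremum norm. For every linear form $\pi$, every $\varepsilon>0$ and all large $n$,
\[
\Var\big(E_{0,\omega}[F(W^{(n)})]\big)\le Cn^{-1+d\varepsilon}\big(1+Q(r_1n,n^{3\varepsilon})\big).
\]
\end{theo}

\begin{theo}\label{t:enc}
There are a linear form $\pi$ and a number $A_0<\infty$ such that, for every $\varepsilon\in(0,1/2)$ and all large $n$,
\[
Q(n,n^\varepsilon)\le Cn^{1/2+A_0\varepsilon}.
\]
\end{theo}

Taking $\varepsilon$ small, we get $\Var(E_{0,\omega}[F(W^{(n)})])\le Cn^{-1/3}$, which is summable along $n_j:=j^4$. Hence $E_{0,\omega}[F(W^{(n_j)})]-\EE_0[F(W^{(n_j)})]\to0$ almost surely. On a separable metric space, countably many bounded Lipschitz functions determine weak convergence. By the annealed FCLT, for almost every $\omega$ the quenched law of $W^{(n_j)}$ on $[0,1]$ therefore has the required limit.

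For $n_{j-1}<n\le n_j$ we have $W^{(n)}_t=\lambda^{-1/2}W^{(n_j)}_{\lambda t}$ with $\lambda=n/n_j\to1$, so the whole sequence converges on $[0,1]$. The identity $W^{(n)}_t=\sqrt m\,W^{(mn)}_{t/m}$ extends this to $[0,m]$ for every integer $m$, and $\sup_t|W^{(n)}_t-B^{(n)}_t|\le C/\sqrt n$. The assertion on $\Sigma$ is lemma~\ref{l:cov} below. Theorem~\ref{t:main} follows.

\section{Proof of theorem~\ref{t:var}}\label{s:var}

\subsection{Regeneration times}\label{ss:regen}

The time $\tau_1$ is found by testing candidates. The first candidate is the first time at which the level is at least $\ell(X_0)+1$. A candidate fails if the walk later drops below the level it had at that time. The next candidate is then the first time at which the level exceeds by at least $1$ the maximum reached up to the first such drop. The first candidate that does not fail is $\tau_1$. Put $\tau_0:=0$, and obtain $\tau_{i+1}-\tau_i$ by applying the same rule to $X_{\tau_i+\cdot}$. Two facts can be read off this definition.
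\begin{enumerate}
\item[(a)] For $i\ge1$ and $t<\tau_i\le t'$, we have $\ell(X_t)<\ell(X_{\tau_i})\le\ell(X_{t'})$ and $\ell(X_{\tau_i})\ge\ell(X_{\tau_{i-1}})+1$.
\item[(b)] Suppose that $\tau_i=t$ for some path, where $i\ge1$. Any path which agrees with it up to time $t$, and afterwards stays in $\{\ell\ge\ell(X_t)\}$, has the same $\tau_1,\dots,\tau_i$.
\end{enumerate}

\emph{Block $i$} is the path $(X_t-X_{\tau_i})_{\tau_i\le t\le\tau_{i+1}}$. Its \emph{duration} is $\tau_{i+1}-\tau_i$, and its \emph{radius} is the largest norm of its points. Under \eqref{e:trans}, all $\tau_i$ are a.s.\ finite. The blocks are i.i.d.\ under $\hP$, and under $\PP_0$ the blocks $1,2,\dots$ are i.i.d.\ with that same law. These facts are from \cite{SzZe99} and need no ellipticity \cite[Section~2]{RaSe09}.

Let $\rho_n$ be the largest radius among the blocks $0,\dots,n$ of $X$ and of $\tilde X$. Since $\hP\le C\PP_0$, condition $(T)_\gamma$ gives
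\begin{equation}\label{e:rho}
\EE_0[\rho_n^p]\le Cn\qquad\text{for all } p\ge1,\ n\ge1 .
\end{equation}

Write $X_{0,t}:=(X_0,\dots,X_t)$, and let $P_{0,\omega}(\xi)$ be the quenched probability that $X$ begins with the finite path $\xi$. It depends on $\omega$ only at the sites from which $\xi$ takes a step. For $s\in\R$, let $\tau(s)$ be the first $\tau_i$, $i\ge1$, with $\ell(X_{\tau_i})>s$, and let
\[
\cH_s:=\sigma\big((\omega_x)_{\ell(x)\le s},\,X_{0,T_s},\,\tilde X_{0,\tilde T_s}\big).
\]
The usual renewal argument is not disturbed by the second walk.

\begin{lem}\label{l:renew}
The path $X^+:=X_{\tau(s)+\cdot}-X_{\tau(s)}$ has law $\hP$ and is independent of $\cH_s\vee\sigma(X_{0,\tau(s)})$.
\end{lem}

\begin{proof}
Let $\xi$ and $\tilde\xi$ be possible values of $X_{0,\tau(s)}$ and $\tilde X_{0,\tilde T_s}$, and let $y$ be the endpoint of $\xi$. By (b), $X_{0,\tau(s)}=\xi$ exactly when $X$ begins with $\xi$ and then stays in $\{\ell\ge\ell(y)\}$. So for $G\in\sigma(\omega_x:\ell(x)\le s)$ and a measurable set of paths $B$,
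\begin{multline*}
\PP_0\big(G,\ X_{0,\tau(s)}=\xi,\ \tilde X_{0,\tilde T_s}=\tilde\xi,\ X^+\in B\big)\\
=\EE\big[\one_G\,P_{0,\omega}(\xi)\,P_{0,\omega}(\tilde\xi)\,P_{y,\omega}(D=\infty,\ X-y\in B)\big].
\end{multline*}
The last factor depends only on sites of level at least $\ell(y)$, and the others only on lower sites. It is thus independent of them, and its mean is $\PP_0(D=\infty)\hP(B)$.
\end{proof}

\subsection{Bound on the variance}

Write $f(X):=F(W^{(n)})$, a function of the first $n$ steps. List the sites of norm at most $r_0n$ as $z_1,z_2,\dots$ in order of non-decreasing level, and set $\cF_j:=\sigma(\omega_{z_1},\dots,\omega_{z_j})$. Then
\[
\Var\big(E_{0,\omega}[f(X)]\big)=\sum_j\EE[\Delta_j^2],\qquad
\Delta_j:=\EE_0[f(X)\mid\cF_j]-\EE_0[f(X)\mid\cF_{j-1}].
\]

Fix $z=z_j$, let $s=\ell(z)$, and let $H$ be the hitting time of $z$. If $H<n$, then $H<\tau(s)$ by (a), and we define $X^z$ by deleting the steps of $X$ between the times $H$ and $\tau(s)$. Otherwise we put $X^z:=X$. Deleting $m$ consecutive steps moves each position by at most $2r_0m$, so
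\begin{equation}\label{e:cut}
\delta_z:=|f(X)-f(X^z)|\le\min\Big(2,\ \frac{2r_0(\tau(s)-H)}{\sqrt n}\Big)\one_{\{H<n\}}.
\end{equation}

The modified path contributes nothing to $\Delta_j$. Indeed, on $\{H<n\}$ it consists of $X_{0,H}$ followed by the steps of $X^+$. Both this event and, on it, $X_{0,H}$ are determined by $X_{0,\tau(s)}$. Since $\cF_j\subset\cH_s$, lemma~\ref{l:renew} lets us integrate out $X^+$. For a deterministic function $\psi$ we obtain
\[
\EE_0[f(X^z)\mid\cF_j]=\EE\Big[E_{0,\omega}\big[f(X)\one_{\{H\ge n\}}+\psi(X_{0,H})\one_{\{H<n\}}\big]\Bigm|\cF_j\Big].
\]
The quenched expectation involves no step from $z$, so it does not depend on $\omega_z$. The left side is therefore $\cF_{j-1}$-measurable.

We may thus replace $f(X)$ by $f(X)-f(X^z)$ in $\Delta_j$, which gives
\[
\EE[\Delta_j^2]\le\EE\big[(E_{0,\omega}[\delta_z])^2\big]=\EE_0[\delta_z\tilde\delta_z].
\]
The product vanishes unless $z$ belongs to the set $I$ of sites visited by both walks before time $n$. From $2\delta_z\tilde\delta_z\le\delta_z^2+\tilde\delta_z^2$ and symmetry,
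\begin{equation}\label{e:sum}
\Var\big(E_{0,\omega}[f(X)]\big)\le\EE_0\Big[\sum_{z\in I}\delta_z^2\Big].
\end{equation}

The sum is at most $4n$, and $\PP_0(\rho_n>n^\varepsilon)\le Cn^{-2}$ by \eqref{e:rho}. It remains to consider the event $\{\rho_n\le n^\varepsilon\}$. Group the sites $z\in I$ according to the index $i<n$ for which $\tau_i\le H<\tau_{i+1}$. Each group has at most $Cn^{d\varepsilon}$ sites, and for these $\tau(\ell(z))=\tau_{i+1}$, so that $\delta_z^2\le C(\tau_{i+1}-\tau_i)^2/n$ by \eqref{e:cut}.

Suppose that group $i\ge1$ contains a site $z$, and let $k$ be the largest integer strictly below $\ell(X_{\tau_i})$. By (a) we have $\tau_i=\tau(k)$, $0\le k\le r_1n$, and $k<\ell(z)\le k+Cn^\varepsilon$. Between its first passage above level $k$ and its first visit to $z$, either walk regenerates at most $Cn^\varepsilon$ times, because the levels of these regenerations lie in $(k,\ell(z)]$ and are at least $1$ apart. Hence $X_{T_k}$ and $\tilde X_{\tilde T_k}$ are both within $Cn^{2\varepsilon}$ of $z$, and $|Y_k|\le n^{3\varepsilon}$ if $n$ is large.

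Denoting by $\zeta_k$ the duration of the block that starts at $\tau(k)$, we conclude that \eqref{e:sum} is at most
\[
\frac Cn+Cn^{-1+d\varepsilon}\Big(\EE_0[\tau_1^2]+\sum_{k=0}^{r_1n}\EE_0\big[\zeta_k^2\,\one_{\{|Y_k|\le n^{3\varepsilon}\}}\big]\Big).
\]
Now $Y_k$ is $\cH_k$-measurable, while $\EE_0[\zeta_k^2\mid\cH_k]=\hE[\tau_1^2]<\infty$ by lemma~\ref{l:renew}. This proves theorem~\ref{t:var}.

\section{Proof of theorem~\ref{t:enc}}\label{s:enc}

\subsection{Consequences of condition $(R)$}

By transience there is $u\in\cJ$ with $\ell(u)>0$. We call the lines parallel to $u$ \emph{columns}, and label the column of $x$ by $\bar x:=x-\frac{\ell(x)}{\ell(u)}u$. By $(R)$, some $w\in\cJ$ has $\bar w\ne0$. Paths from $0$ will be written as words in their steps: for instance, $u^Nwu^\infty$ makes $N$ steps $u$, one step $w$, and then steps $u$ forever. A finite self-avoiding path with steps in $\cJ$ has positive annealed probability.

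The first lemma is \cite[Lemma~2.1]{RaSe09}. We include a proof, in the same spirit, because the standing assumptions there are stronger than ours.

\begin{lem}\label{l:cov}
If $\theta\cdot\Sigma\theta=0$, then $g(z):=\theta\cdot(z-v)$ vanishes on $\cJ$.
\end{lem}

\begin{proof}
Under $\hP$, the sum of $g$ over the first $\tau_i$ steps is a.s.\ zero for every $i$. Consider a path $u^N\eta u^\infty$ whose initial pieces all have positive probability, where $\eta$ is a finite word and $N$ is so large that the path stays in $\{\ell\ge0\}$. This path has a regeneration time $t$ after the end of $\eta$. With positive $\hP$-probability, the walk follows it until time $t$ and never drops below its level at time $t$ afterwards. Then $t$ is a regeneration time of the walk, by (b). So $g$ sums to zero over the first $t$ steps of the path.

The empty word gives $g(u)=0$, and hence $g$ sums to zero over every such $\eta$. Take $\eta=z$ if $\bar z\ne0$, and then $\eta=wzw$ if $\bar z=0\ne z$. These paths are self-avoiding, so $g=0$ on $\cJ\setminus\{0\}$. Finally, suppose $0\in\cJ$. Transience forces $\omega_{0,0}<1$ a.s., so $\EE[\omega_{0,0}\omega_{0,z}]>0$ for some $z\ne0$. Inserting a step $0$ just before $z$ in the word used for $z$ gives $g(0)=0$.
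\end{proof}

\begin{lem}\label{l:fork}
There is a linear form $\pi$ with $\pi(v)=0$ and $\hE[\pi(X_{\tau_1})^2]>0$ that has the following property. For every $K>0$ there are $h>0$ and finite paths $\xi,\xi'$ from $0$, contained in $\{0\le\ell\le h\}$ except for their endpoints $y,y'$, such that
\[
\ell(y),\ell(y')>h,\qquad \pi(y)-\pi(y')>2K,\qquad \EE[P_{0,\omega}(\xi)P_{0,\omega}(\xi')]>0 .
\]
\end{lem}

\begin{proof}
By $(R)$ there are distinct non-zero steps $a,b$ with $\EE[\omega_{0,a}\omega_{0,b}]>0$. Name them so that $|\bar a|\ge|\bar b|$, and so that $\ell(a)<\ell(b)$ if $\bar a=\bar b$. If $\bar a\ne0$, we choose $w=a$. For $j\ge2$ we build two self-avoiding paths that share a stem, leave it by the steps $a$ and $b$, and never meet again.

\emph{If $\bar b\ne0$}, take $u^Na^ju^\infty$ and $u^Nbu^\infty$. The stem is in column $0$, one branch runs through the columns $\bar a,\dots,j\bar a$, and the other stays in column $\bar b$. The branches share a column only if $\bar a=\bar b$, and there the single point of the first lies below the second.

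\emph{If $\bar b=0$}, take the stem $u^Nw$. Begin one branch with $bw$. Begin the other with $a$ if $\bar a\ne0$, and with $aw$ if $\bar a=0$. They arrive at two distinct points of column $2\bar w$. Continue from the higher point with $u^\infty$, and from the lower one with $w^ju^\infty$.

In both cases the final columns differ by $\pm j\bar w$, up to a vector independent of $j$. Since $\ell(\bar w)=0<\ell(v)$, there is a linear form with $\pi(v)=0$ and $\pi(\bar w)=1$. It cannot vanish at both $u$ and $w$, so $\hE[\pi(X_{\tau_1})^2]>0$ by lemma~\ref{l:cov}.

Given $j$, take $N$ large enough to keep both paths in $\{\ell\ge0\}$. Take $h$ above all the points that precede their final rays, and stop each path on its first passage above $h$. The levels of the endpoints differ by at most $\ell(u)$, so $|\pi(y)-\pi(y')|\ge j-C$. Choose $j>2K+C$, and exchange the paths if necessary. Lastly, $\EE[P_{0,\omega}(\xi)P_{0,\omega}(\xi')]$ is a product over sites of terms $\EE[\omega_{0,z}^2]$ or $\EE[\omega_{0,z}]$ with $z\in\cJ$, and of one term $\EE[\omega_{0,a}\omega_{0,b}]$. All of them are positive.
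\end{proof}

From now on $\pi$ is the form given by this lemma.

\subsection{Separation of the two walks}

We first push a single walk to one side.

\begin{lem}\label{l:side}
There are $c_0,K,A>0$ such that the sets
\[
V_\pm:=\big\{x:\ell(x)\ge0,\ \pm\pi(x)\ge c_0\sqrt{\ell(x)}-K\big\}
\]
satisfy $\PP_0(X_t\in V_\pm\text{ for all }t\le T_s)\ge cs^{-A}$ for all $s\ge1$.
\end{lem}

\begin{proof}
It suffices to work under $\hP$ and to treat $V_+$, the other case being identical. The increments of $\pi$ over the blocks are i.i.d., centred, and of finite positive variance. Put $\mu:=2\hE[\ell(X_{\tau_1})]$. Call a run of $4^j$ consecutive blocks \emph{good} if, measured from its starting point,
\begin{itemize}
\item $\pi$ stays at least $-2^j$ throughout the run and is at least $2^{j+1}$ at its end, and
\item the level at its end is at most $\mu4^j$.
\end{itemize}
The largest radius in the run is $o(2^j)$ in probability, by \eqref{e:rho}. So Donsker's theorem and the law of large numbers provide $q\in(0,1)$ and $j_0\ge1$ such that the run is good with probability at least $q$ whenever $j\ge j_0$.

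Cut the walk into successive runs of $4^{j_0},4^{j_0+1},\dots,4^J$ blocks, where $J\ge j_0$ is minimal with $4^J>s$. By (a), the last run ends after time $T_s$. The runs are independent, so all are good with probability at least $q^{2+\log_4s}$. In that case, during the run of $4^j$ blocks,
\[
\pi(X_t)\ge\sum_{i=j_0}^{j-1}2^{i+1}-2^j=2^j-2^{j_0+1}\qquad\text{and}\qquad 0\le\ell(X_t)\le2\mu4^j .
\]
The claim follows with $c_0=(2\mu)^{-1/2}$, $K=2^{j_0+1}$ and $A=\log_4(1/q)$.
\end{proof}

\begin{pr}\label{p:sep}
Let $r$ be large and $L:=r_1+\lceil(6r/c_0)^2\rceil$. For every integer $k\ge0$,
\[
\PP_0\big(|Y_{k+L}-Y_k|\ge3r\bigm|\cH_k\big)\ge cL^{-2A}\quad\text{a.s.}
\]
\end{pr}

\begin{proof}
Take $h,\xi,\xi',y,y'$ from lemma~\ref{l:fork}, for the constant $K$ of lemma~\ref{l:side}. For large $s$, consider the following event $\mathcal E_s$ for two walks started at $0$. The first follows $\xi$ and then stays in $y+V_+$, and the second follows $\xi'$ and then stays in $y'+V_-$, each up to its first passage above level $s$. On $\mathcal E_s$, the values of $\pi$ at these passage times differ by at least
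\[
c_0\sqrt{s-\ell(y)}+c_0\sqrt{s-\ell(y')}\ge c_0\sqrt s .
\]
The sets $\{0\le\ell\le h\}$, $y+V_+$ and $y'+V_-$ are disjoint. The quenched probability of $\mathcal E_s$ is a product of three factors, each depending on the environment in one of these sets. Hence it depends only on sites of non-negative level, and by the two lemmas its mean is at least $cs^{-2A}$.

Now introduce a third walk $X'$ in the same environment. It equals $X$ up to time $T_k$, and then moves independently of $X$ and $\tilde X$, given $\omega$. Define $Y'$ like $Y$, with $X'$ in place of $X$. Let $x:=X_{T_k}$ and $s:=k+L-\ell(x)\in[L-r_1,L]$. The paths $X_{0,T_k}$ and $\tilde X_{0,\tilde T_k}$ take steps only from levels at most $k$. So, given $\cH_k$, the environment in $\{\ell>k\}$ still has its original law. Applying $\mathcal E_s$, translated by $x$, to the continuations of $X$ and $X'$ gives
\[
\PP_0\big(|Y_{k+L}-Y'_{k+L}|\ge6r\bigm|\cH_k\big)\ge cL^{-2A}.
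\]
On this event, $Y_{k+L}$ or $Y'_{k+L}$ is at distance at least $3r$ from $Y_k$. The two have the same law given $\cH_k$, and the proposition follows.
\end{proof}

\subsection{Bound on the number of close encounters}

Let $r:=n^\varepsilon$, let $L\le Cn^{2\varepsilon}$ be as in proposition~\ref{p:sep}, and let $N:=n+L\le Cn$. For $0\le k\le N$, define
\[
Z_k:=\pi(X_{\tau(k)})-\pi(\tilde X_{\tilde\tau(k)}),\qquad M_k:=\EE_0[Z_N\mid\cH_k].
\]
Then $M$ is a martingale, and we check that it is close to $Y$.

Condition on $\cH_k\vee\sigma(X_{0,\tau(k)})$. By lemma~\ref{l:renew}, $\pi(X_{\tau(N)})-\pi(X_{\tau(k)})$ is a sum of i.i.d.\ centred block increments, stopped as soon as the level exceeds $N$. By (a) this takes at most $N$ blocks. Wald's identities show that the sum has mean $0$ and second moment at most $CN$. The same holds for $\tilde X$. As each walk is treated separately, their dependence plays no role, and we obtain
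\begin{equation}\label{e:mart}
M_k=\EE_0[Z_k\mid\cH_k],\qquad \EE_0|M_N|\le\EE_0|Z_0|+C\sqrt N\le C\sqrt n .
\end{equation}
The time $T_k$ lies in the block ending at $\tau(k)$, whose index is at most $k$. Thus $|Z_k-Y_k|\le C\rho_N$. Since $M_k-Y_k=\EE_0[Z_k-Y_k\mid\cH_k]$, Jensen's inequality and \eqref{e:rho} with $p=2/\varepsilon$ yield
\begin{equation}\label{e:err}
\PP_0(|M_k-Y_k|>r)\le CNr^{-p}\le C/n .
\end{equation}

Consider the convex function $\varphi(x):=\sqrt{r^2+x^2}$. Because $\varphi''\ge c/r$ on $[-3r,3r]$,
\[
\varphi(x+y)-\varphi(x)-\varphi'(x)y\ge cr\,\one_{\{|x|\le2r,\ |y|\ge r\}}\qquad\text{for all }x,y\in\R .
\]
Put $x=M_k$ and $y=M_{k+L}-M_k$, where $k\le n$, and take expectations. The linear term has mean zero. Writing $m_k:=\EE_0[\varphi(M_k)]$, and using proposition~\ref{p:sep} and \eqref{e:err} for the first two inequalities, we get
\begin{align*}
cL^{-2A}\,\PP_0(|Y_k|\le r)
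&\le\PP_0\big(|Y_k|\le r,\ |Y_{k+L}-Y_k|\ge3r\big)\\
&\le\PP_0\big(|M_k|\le2r,\ |M_{k+L}-M_k|\ge r\big)+C/n\\
&\le C(m_{k+L}-m_k)/r+C/n .
\end{align*}
The sequence $(m_k)$ is positive and non-decreasing, so the sum of $m_{k+L}-m_k$ over $0\le k\le n$ telescopes to at most $Lm_N$. By \eqref{e:mart}, $m_N\le r+\EE_0|M_N|\le C\sqrt n$. Therefore
\[
Q(n,n^\varepsilon)\le CL^{2A+1}\sqrt n\le Cn^{1/2+(4A+2)\varepsilon},
\]
which is theorem~\ref{t:enc} with $A_0=4A+2$. \qed

\end{document}
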